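\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Xs}{\mathcal X^s}
\newcommand{\one}{\mathbf 1}
\newcommand{\CAP}{\mathrm{CAP}}

\title{Metastability for the degenerate Potts model with\\ negative external magnetic field in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the low-temperature Metropolis dynamics of the $q$-state Potts model with negative external field on a finite torus of dimension $d\ge2$. For $d=2$, Bet, Gallo and Nardi found the minimal gate and the prefactor of the mean transition time. We identify the unique minimal gate in every dimension. We prove that the nucleation time is asymptotically exponential, and we compute the prefactor of its mean explicitly. For $d\ge4$ the gate and the prefactor are new even for the Ising model. The same asymptotics hold for the hitting time of the stable set if $q=2$ or $d=2$. In all other cases we show that, on large tori, the mean of this hitting time is exponentially larger. We also compute the energy barrier between stable states in every dimension, which proves a conjecture of Kim and Seo on large tori. From it we deduce the limit law of the hitting time of a fixed stable state and the asymptotics of the spectral gap.
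\end{abstract}

\section{Introduction}
A system near a first-order phase transition can spend a very long time in the wrong phase before a droplet of the right phase appears and invades it. This is known as \emph{metastability}. For a stochastic lattice model one asks how long the transition takes, which \emph{critical configurations} it must cross, and what it does before and after crossing them. At low temperature these questions lead to isoperimetric problems, whose difficulty grows quickly with the dimension.

In this paper we consider the $q$-state Potts model on a torus, with a field that penalizes the spin $1$. The constant configurations $\mathbf 2,\dots,\mathbf q$ form the set $\Xs$ of stable states, and the process starts from $\one$. Bet, Gallo and Nardi \cite{BGN} analysed this model in dimension two. They showed that $\one$ is the unique metastable state, identified the minimal gate, and obtained the mean hitting time of $\Xs$ up to a factor $1+o(1)$. For the hitting time of a fixed stable state they gave bounds with two different exponents, and they determined the spectral gap up to constants.

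Our goal is to decide which of these results hold in dimension $d$. The description of the gate extends to all $d$ and $q$ (Theorem \ref{thm:gate}). So does the sharp formula for the mean time, if the process is stopped at \emph{nucleation}, that is, when it first reaches another configuration with energy at most that of $\one$ (Theorem \ref{thm:time}). For the hitting time of $\Xs$ the formula holds if $q=2$ or $d=2$, and it is false on large tori in every other case (Theorem \ref{thm:trap}). The reason is that two stable phases may grow together and leave a flat interface that is very hard to move. Finally, we compute the barrier between stable states (Theorem \ref{thm:barrier}) and replace the two bounds of \cite{BGN} for a fixed stable state by a limit law (Theorem \ref{thm:fixed}).

Our approach does not classify the local minima of the energy, nor the sets of minimal perimeter with critical volume. We show that the isoperimetric problem is rigid \emph{one site below} the critical volume, and we use the submodularity of the perimeter to decide which saddles lead to the stable set.

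Some questions remain open. When $q\ge3$ and $d\ge3$ we do not determine the limit law of the hitting time of $\Xs$, or the exact exponent of its mean. The constant in Theorem \ref{thm:fixed} is not explicit. As in \cite{BGN}, a discrete set of resonant fields is excluded from the results on gates. We do not study the tube of typical paths.

\paragraph{Literature on the Potts model} In two dimensions, the model with zero field is treated in \cite{NZ,KS2}, with positive field in \cite{BGNpos}, and with three spins and general couplings or fields in \cite{BGK,Ahn}. The last two papers compare Potts and Ising paths by merging spins, as we do in \eqref{eq:proj}. Rare visits to a deep well are known to dominate a mean transition time in other models \cite{LL,Ahn}. Kim and Seo \cite{KS3} computed the zero-field barrier for $d=3$ and sides at least $2829$, and conjectured its value for $d\ge4$. This barrier is the cutwidth of the torus; see \cite{RSV} for $d\le3$. When all sides except possibly the shortest are odd, the conjectured value follows from the known bisection widths \cite{AE,AF}. Our proof works for all parities.

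\paragraph{Literature on metastability} For the Ising model, the critical droplets were found by Neves and Schonmann \cite{NS} for $d=2$, and by Ben Arous and Cerf \cite{BC} for $d=3$ using \cite{AC}. Neves \cite{Neves} computed the barrier in all dimensions and exhibited optimal saddles. Bovier and Manzo \cite{BM} studied the prefactor for $d=2,3$; for larger $d$ they showed only that it is a constant. The identification of the critical droplets for $d\ge4$ is recorded as open in \cite{CM,KS3}. Our rigidity result is modelled on the theorem of F\"uredi and Griggs \cite{FG} that Kruskal--Katona minimizers are unique at the sizes where the shadow jumps. Slices of minimizers in $\Z^d$ are studied in \cite{MS}. We use the notion of gate from \cite{MNOS} and the potential theory of \cite{BH}.

\paragraph{Outline} Section \ref{sec:model} defines the model and Section \ref{sec:main} states the results. Section \ref{sec:land} contains the isoperimetric estimates and the barrier between stable states. The gate is identified in Section \ref{sec:gate}, and the transition times are estimated in Section \ref{sec:time}.

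\section{Model description}\label{sec:model}
Let $d\ge2$, $q\ge2$ and $\Lambda=\Z_{K_1}\times\dots\times\Z_{K_d}$ with $K_1\le\dots\le K_d$. The energy of $\sigma\in\mathcal X:=\{1,\dots,q\}^\Lambda$ is
\[
H(\sigma):=|\{\text{edges }vw:\ \sigma(v)\ne\sigma(w)\}|-h\,|A(\sigma)|,\qquad A(\sigma):=\{v:\ \sigma(v)\ne1\}.
\]
This is the Hamiltonian of \cite{BGN}, shifted so that $H(\one)=0$. For $h>0$ its minima are the constant configurations in $\Xs=\{\mathbf 2,\dots,\mathbf q\}$. The case $q=2$ is the Ising model. The dynamics is the discrete-time Markov chain with
\[
P_\beta(\sigma,\sigma'):=\frac1{q|\Lambda|}\,e^{-\beta[H(\sigma')-H(\sigma)]^+}
\]
if $\sigma$ and $\sigma'$ differ at exactly one site; with the remaining probability it stays at $\sigma$. It is reversible for $\mu_\beta:=e^{-\beta H}/Z_\beta$. We write $\tau_{\mathcal A}$ for the first time $t\ge0$ at which it is in $\mathcal A$, and $\rho_\beta$ for its spectral gap. All limits are taken as $\beta\to\infty$ with the other parameters fixed.

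A \emph{path} is a sequence of configurations, or of sets, that changes by at most one site at each step. Its \emph{height} is its maximal energy. The \emph{communication height} $\Phi(\sigma,\mathcal A)$ is the least height of a path from $\sigma$ to $\mathcal A$, and paths attaining it are \emph{optimal}. A \emph{gate} is a set of configurations of energy $\Phi(\sigma,\mathcal A)$ that meets every optimal path. The \emph{stability level} of $\sigma\notin\Xs$ is $V_\sigma:=\Phi(\sigma,\{H<H(\sigma)\})-H(\sigma)$, and $\mathcal X^m$ is the set where it is maximal. The \emph{nucleation time} is $\tau_{\mathcal N}$, where
\[
\mathcal N:=\{\sigma\ne\one:\ H(\sigma)\le H(\one)\}.
\]

\section{Main results}\label{sec:main}
For $2\le j\le d$ let $\ell_j:=\lceil 2(j-1)/h\rceil$, and put $\ell:=\ell_d$.
\begin{assumption}\label{ass}
(i) $0<h<1$.

(ii) $h\ne \frac{2a}{\ell_j}+\frac{2(j-1-a)}{\ell_j-1}$ for all $2\le j\le d$ and $0\le a\le j-1$.

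(iii) $K_1\ge4\ell$, or $d=2$ and $K_1>2\ell$.
\end{assumption}
For $d=2$, condition (ii) says that $2/h$ is not an integer, and (iii) is weaker than the condition $K_1\ge3\ell$ of \cite{BGN}. Assumption \ref{ass} is in force unless other hypotheses are stated.

\subsection{Minimal gates for the metastable transitions}
Let $a_j$ be the least $a\in\{1,\dots,j-1\}$ with $\frac{2a}{\ell_j}+\frac{2(j-1-a)}{\ell_j-1}<h$. With $[n]:=\{1,\dots,n\}$, define the box
\[
Q_j:=[\ell_j]^{a_j}\times[\ell_j-1]^{j-a_j}.
\]
Its faces are $(j-1)$-dimensional boxes of two shapes. The \emph{large face} $F_j$ has $a_j$ sides of length $\ell_j$, and the \emph{small face} $F_j^-$ has $a_j-1$ such sides. Set $n_1:=1$, $\Gamma_1:=2-h$ and
\[
n_j:=|Q_j|+n_{j-1},\qquad \Gamma_j:=|Q_j|\Big(\frac{2a_j}{\ell_j}+\frac{2(j-a_j)}{\ell_j-1}-h\Big)+\Gamma_{j-1},\qquad\Gamma:=\Gamma_d .
\]
A \emph{copy} of a set is its image under a lattice isometry. A set \emph{lies on a face} of a box if it is contained in the layer of outside sites adjacent to that face.

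\begin{definition}
A \emph{$2$-tower} is a copy of $Q_2$. For $j\ge3$, a \emph{$j$-tower} is a copy of $Q_j$ together with a $(j-1)$-tower lying on one of its faces. A \emph{crowned $1$-tower} is a single site, called the \emph{top site}. For $j\ge2$, a \emph{crowned $j$-tower} is a copy of $Q_j$ together with a crowned $(j-1)$-tower lying on one of its faces. A crowned tower is a \emph{critical droplet} if all the faces used are large.
\end{definition}
A $j$-tower has $n_j-1$ sites and a crowned one has $n_j$. Let $\mathcal W$ be the set of configurations that equal some $s\ne1$ on a $d$-dimensional critical droplet and equal $1$ elsewhere.

\begin{theorem}[Minimal gate]\label{thm:gate}
Let $\mathcal T$ be $\mathcal N$, $\Xs$, or a single stable state. Then $\Phi(\one,\mathcal T)=\Gamma$, and $\mathcal W$ is the unique minimal gate for the transition $\one\to\mathcal T$.
\end{theorem}

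\subsection{Sharp estimate on the transition time}
For $j\ge3$ let $\delta_j:=\ell_j-\ell_{j-1}$, and let $P_j$ be the coefficient of $z^{a_{j-1}+1}$ in
\[
\big((\delta_j+1)z+\delta_j+2\big)^{a_j}\big(\delta_jz+\delta_j+1\big)^{j-1-a_j}.
\]
Define
\begin{equation}\label{eq:theta}
\theta:=\frac{2\ell_2-1}{3}\binom d{a_d+1}\prod_{j=2}^d2(a_j+1)\prod_{j=3}^dP_j,\qquad \kappa:=\frac{q}{(q-1)\theta}.
\end{equation}

\begin{theorem}[Prefactor and limit law]\label{thm:time}
Let $\mathcal T=\mathcal N$. If $q=2$ or $d=2$, we may also take $\mathcal T=\Xs$. Then
\[
\lim_{\beta\to\infty}e^{-\beta\Gamma}\,\E_\one[\tau_{\mathcal T}]=\kappa,
\]
and under $\PP_\one$ the variable $\tau_{\mathcal T}/(\kappa e^{\beta\Gamma})$ converges in law to $\mathrm{Exp}(1)$.
\end{theorem}

\begin{remark}
For $d=2$ we get $\theta=\frac43(2\ell_2-1)$. Thus $\kappa$ is the constant of \cite[Theorem 3.7]{BGN} multiplied by $q|\Lambda|$, a factor that comes from the normalization of $P_\beta$. For $d=3$ we get $\theta=8(2\ell_2-1)(\delta_3+1)^2$ if $a_3=2$, and $\theta=16(2\ell_2-1)\delta_3(\delta_3+1)$ if $a_3=1$. This differs from the expression in the arXiv version of \cite{BM}, which is linear in $\delta_3$. The quadratic factor counts the positions of the two-dimensional droplet on a face.
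\end{remark}

The restriction on $\mathcal T=\Xs$ cannot be removed: Theorems 3.1, 3.4(c) and 3.7 of \cite{BGN} fail in higher dimension.

\begin{theorem}[Deep wells]\label{thm:trap}
Let $q\ge3$ and $d\ge3$. There is $K_0=K_0(d,h)$ such that, if $K_1\ge K_0$, then $\one\notin\mathcal X^m$ and
\[
\liminf_{\beta\to\infty}\frac1\beta\log\E_\one[\tau_{\Xs}]\ge\sqrt{K_1}>\Gamma .
\]
\end{theorem}

\subsection{Transition to a fixed stable state and spectral gap}
In this subsection we do not need Assumption \ref{ass}. We assume instead that $K_1\ge20$, or that $d=2$ and $K_1\ge3$; this follows from Assumption \ref{ass}. Let
\[
\Gamma^s:=2\,(1+K_1+K_1K_2+\dots+K_1\cdots K_{d-1}).
\]

\begin{theorem}[Barrier between stable states]\label{thm:barrier}
Let $h\ge0$, and let $\mathbf r\ne\mathbf s$ be constant configurations of minimal energy. Then $\Phi(\mathbf r,\mathbf s)-H(\mathbf r)=\Gamma^s$.
\end{theorem}
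For $h=0$ this is the formula conjectured in \cite{KS3}. The case $d=2$ is in \cite{NZ,BGN}.

\begin{theorem}[Fixed stable state]\label{thm:fixed}
Let $h>0$, $q\ge3$ and $\mathbf s\in\Xs$. There is $\kappa^s\in(0,\infty)$ such that the following hold with $T_\beta:=\kappa^se^{\beta\Gamma^s}$.

(a) Under $\PP_\one$, the law of $\tau_{\mathbf s}/T_\beta$ converges to $\frac1{q-1}\delta_0+\frac{q-2}{q-1}\mathrm{Exp}(1)$, and $\E_\one[\tau_{\mathbf s}]/T_\beta\to\frac{q-2}{q-1}$.

(b) $\rho_\beta T_\beta\to q-1$.
\end{theorem}

\section{Energy landscape analysis}\label{sec:land}
\subsection{Lines, slices and standard sets}
Lines are parallel to a coordinate axis and hyperplanes are orthogonal to one. A \emph{slice} of a set is a non-empty intersection with a hyperplane, regarded as a set of one dimension less. For a finite subset $A$ of $\Z^j$ or of a torus, $|\partial A|$ is the number of edges leaving $A$, and $f(A):=|\partial A|-h|A|$ is its energy. We write $f_j$ to stress the dimension. Clearly
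\begin{equation}\label{eq:proj}
H(\sigma)\ge f(A(\sigma)),
\end{equation}
with equality exactly when $\sigma$ is constant on each component of $A(\sigma)$. If $e(\cdot,\cdot)$ counts the edges between two sets, then
\begin{equation}\label{eq:sub}
f(X)+f(Y)=f(X\cup Y)+f(X\cap Y)+2e(X\setminus Y,Y\setminus X).
\end{equation}
In particular $f$ is submodular. Let $\lambda(A)$ be the number of lines that meet $A$. In $\Z^j$ we have $|\partial A|\ge2\lambda(A)$, with equality exactly when every line meets $A$ in an interval. If $T$ lies on a face of a box $Q$, then
\begin{equation}\label{eq:face}
f_j(Q\cup T)=f_j(Q)+f_{j-1}(T),\qquad\lambda(Q\cup T)=\lambda(Q)+\lambda(T).
\end{equation}
If $X$ is contained in a box with sides $b_i$, counting lines gives
\begin{equation}\label{eq:box}
f(X)\ge|X|\Big(\sum_i\frac2{b_i}-h\Big),
\end{equation}
with equality for the box itself.

A \emph{quasi-cube} is a box whose sides differ by at most one. The \emph{standard sets} $\varnothing=S_j(0)\subset S_j(1)\subset\cdots$ are down-sets of $\{1,2,\dots\}^j$ with $|S_j(n)|=n$, defined as follows. We put $S_1(n)=[n]$. For $j\ge2$ the sequence starts with one site, and passes from each quasi-cube $Q$ to the next by placing copies of $S_{j-1}(1),S_{j-1}(2),\dots$ on a largest face of $Q$ until that face is covered. We use the following theorem of Neves \cite{Neves}, also stated in \cite{BM}:
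\begin{quote}
\emph{$S_j(n)$ has minimal perimeter among the subsets of $\Z^j$ with $n$ sites.}
\end{quote}
A set of minimal perimeter for its size is called a \emph{minimizer}. Put $\lambda_j(n):=\lambda(S_j(n))$. Replacing the intersection of a set with each line of a given direction by an initial interval does not increase $\lambda$, and repeating this ends at a down-set. Hence
\[
|\partial A|\ge2\lambda(A)\ge2\lambda_j(|A|)\qquad(A\subset\Z^j).
\]
If $Q$ is a quasi-cube and $r$ is at most the size of its largest face, then
\begin{equation}\label{eq:rec}
\lambda_j(|Q|+r)=\lambda(Q)+\lambda_{j-1}(r).
\end{equation}

\begin{lemma}\label{lem:merge}
Let $m$ be a positive integer.

(a) If $1\le y\le x$ and $y<m^j$, then $\lambda_j(x+y)<\lambda_j(x)+\lambda_j(y)-y/m$. In particular $\lambda_j$ is strictly subadditive.

(b) If $j\ge2$, $1\le x<m^j$ and $y\le x/m$, then $\lambda_j(x+y)\le\lambda_j(x)+\lambda_{j-1}(y)$.

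(c) $\lambda_j(n)$ is non-decreasing in $n$ and in $j$.
\end{lemma}
\begin{proof}
(a) Since $S_j(y)\subsetneq[m]^j$, in some direction $i$ more than $y/m$ lines meet $S_j(y)$. Reflect $S_j(y)$ in $\{x_i=1/2\}$. The image is disjoint from $S_j(x)$ and shares all these lines with it.

(b) The set $S_j(x)$ consists of a quasi-cube $Q$ and an incomplete, possibly empty, layer on a largest face $F$. The next quasi-cube has at most $m|F|$ sites, so $|F|>x/m$. Place $S_{j-1}(y)$ on the opposite face of $Q$.

(c) Monotonicity in $n$ is clear. For monotonicity in $j$, count the lines inside the slices of one direction and use subadditivity.
\end{proof}

Put $g_j(n):=2\lambda_j(n)-hn$. By Assumption \ref{ass}(i),
\begin{equation}\label{eq:gap}
\ell_2\ge3,\qquad \ell_{j}\ge\ell_{j-1}+2\quad(j\ge3).
\end{equation}
Induction on $j$ then gives $n_{j-1}<|F_j^-|$ and $n_j<\ell_j^j$ for $j\ge2$.

\begin{lemma}\label{lem:g}
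For $1\le j\le d$, the function $g_j$ has maximum $\Gamma_j$, attained only at $n_j$, and $\lambda_j(n_j)=\lambda_j(n_j-1)+1$. For $j\ge2$ we have $g_j>0$ on $[\ell_j^j]$ and $g_{j-1}>0$ on $[\,|F_j^-|\,]$.
\end{lemma}
\begin{proof}
The case $j=1$ is immediate. Passing from a quasi-cube to the next changes the energy by $f_{j-1}(F)$, where $F$ is the face covered. These faces increase along the sequence. By Assumption \ref{ass}(ii), $f_{j-1}(F)$ is positive up to $F_j^-$ and negative from $F_j$ on. So $Q_j$ is the unique quasi-cube shape of maximal energy, and the first two claims follow from \eqref{eq:rec} by induction. The last two follow from \eqref{eq:box}, since $h\ell_j<2j$ and $f_{j-1}(F_j^-)>0$.
\end{proof}

\subsection{Minimizers one site below the critical volume}
\begin{proposition}[Rigidity]\label{prop:rigid}
(a) If $Q\subset\Z^j$ is a quasi-cube with all sides at least $2$, every minimizer with $|Q|$ sites is a copy of $Q$.

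(b) For $2\le j\le d$, every minimizer in $\Z^j$ with $n_j-1$ sites is a $j$-tower.
\end{proposition}
\begin{proof}
We use induction on $j$, proving (a) before (b). Part (a) is trivial for $j=1$, and (b) for $j=2$ is a case of (a). Let $A$ be a minimizer with $n=|Q|+r$ sites. In case (a) we have $r=0$. In case (b) we have $j\ge3$, $Q=Q_j$ and $r=n_{j-1}-1$. Let $m$ be the longest side of $Q$, let $F$ be a smallest face, and put $M:=|F|$. Then $Q$ is a copy of $F\times[m]$ and $r<M$.

Every line meets $A$ in an interval. Suppose that the slices $A_i$ in some direction have sizes $c_i$, and let $P$ be the projection of $A$ along that direction. Then
\[
\lambda_j(n)=\lambda(A)=|P|+\sum_i\lambda(A_i)\ge\max_ic_i+\sum_i\lambda_{j-1}(c_i)=\lambda(A^*),
\]
where $A^*$ is the down-set obtained by stacking the sets $S_{j-1}(c_i)$ in decreasing order. Equality must hold. So $A^*$ and all the $A_i$ are minimizers, and a largest slice projects onto $P$.

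In case (b), every minimizer $T\subset\Z^{j-1}$ with $r$ sites is a tower, by induction. By \eqref{eq:gap} it has the following property.
\begin{itemize}
\item[$(*)$] The bounding box of $T$ has all sides at most $m-2$, except possibly, when $j\ge4$, one side equal to $m-1$. Every line in the exceptional direction that meets the bounding box meets $T$.
\end{itemize}

\textbf{Step 1.} We claim that if $r<x\le y<M$ and $x+y=M+r$, then
\begin{equation}\label{eq:exch}
\lambda_{j-1}(x)+\lambda_{j-1}(y)>\lambda_{j-1}(M)+\lambda_{j-1}(r).
\end{equation}
For $r=0$ this is Lemma \ref{lem:merge}(a). In case (b), take a counterexample with $y$ maximal. Identify $F$ with $S_{j-1}(M)$. Let $Y:=S_{j-1}(y)$, and let $X$ be the image of $S_{j-1}(x)$ under the central reflection of $F$. The top corner of $F$ is in $X\setminus Y$, so $|X\cup Y|>y$. If $X\cup Y\ne F$, then by \eqref{eq:sub} the pair $(|X\cap Y|,|X\cup Y|)$ is a counterexample with a larger second entry. Hence $X\cup Y=F$, and $T:=X\cap Y$ has $r$ sites. Now \eqref{eq:sub} shows that $T$ is a minimizer and that no edge joins $X\setminus Y$ to $Y\setminus X$.

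Let $U$ be the union of the slices of $F$ that miss $T$. The sides of $F$ are at least $m-1$, so by $(*)$ such slices exist in at least two directions, and $U$ is connected. Thus one of $X,Y$ contains $U\cup T$. By $(*)$ again, this set meets every line that meets $F$, so it contributes $\lambda_{j-1}(M)$ to the left side of \eqref{eq:exch}. The other set has more than $r$ sites, so by Lemma \ref{lem:g} it contributes more than $\lambda_{j-1}(r)$. This contradiction proves \eqref{eq:exch}.

\textbf{Step 2.} Suppose that $A$ has a slice $T$ with $c<M$ sites. We show that $c=r$ and that $A$ is a copy of $Q$ with $T$ lying on a face. Counting separately the lines in the hyperplane of $T$,
\begin{equation}\label{eq:peel}
\lambda(Q)+\lambda_{j-1}(r)=\lambda(A)\ge\lambda(A\setminus T)+\lambda(T)\ge\lambda_j(n-c)+\lambda_{j-1}(c).
\end{equation}
If $c<r$, this contradicts \eqref{eq:rec} and strict subadditivity. If $r<c<M$, apply \eqref{eq:rec} to the quasi-cube $F\times[m-1]$ to get
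\[
\lambda_j(n-c)=\lambda(Q)-\lambda_{j-1}(M)+\lambda_{j-1}(M+r-c).
\]
Then \eqref{eq:peel} contradicts \eqref{eq:exch}. So $c=r$, we are in case (b), and equality holds in \eqref{eq:peel}. Deleting the hyperplane of $T$ and closing the gap leaves a minimizer with $|Q|$ sites, which is a copy of $Q$ by (a). Equality also shows that every line orthogonal to $T$ that meets $T$ meets $A\setminus T$. Since $T$ is smaller than any slice of $Q$ and lines meet $A$ in intervals, $T$ lies on a face. As $T$ is a minimizer, it is a tower, and so is $A$.

\textbf{Step 3.} Suppose that all slices of $A$ have at least $M$ sites. Since $(m-1)^j<n<(m+1)M$, in some direction there are exactly $m$ slices. Write their sizes as $M+z_i$, with $z_i\ge0$ and $\sum z_i=r$.

In case (a) all these slices project onto $P$, which is a copy of $F$ by induction. So $A$ is a copy of $Q$.

In case (b), the stack $A^*$ contains $F\times[m]$ and $r$ further sites. It therefore has a slice that misses $F\times[m]$ and has at most $r$ sites. By Step 2, $A^*$ is $F\times[m]$ together with a tower $T$ on a face, and this face is parallel to the stacking direction. The non-zero $z_i$ are the sizes of the slices of $T$ in that direction. By $(*)$, some $z_i$ is zero, and $z:=\max z_i$ satisfies $0<z<(m-1)^{j-2}$.

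Thus one slice of $A$ is a copy $F'$ of $F$, and $P$ consists of the projection of $F'$ and $z$ further sites. Choose a hyperplane, parallel to the stacking direction, that contains one of these further sites and misses the box $F'$. It cuts from $A$ a slice with at most $(m-1)z<(m-1)^{j-1}\le M$ sites, a contradiction.
\end{proof}

\subsection{From the lattice to the torus}
A line of a torus is \emph{full} if it is contained in $A$, and \emph{mixed} if it meets both $A$ and its complement. Let $\nu(A)$ be the number of mixed lines. Then $|\partial A|$ is even and at least $2\nu(A)$.

\begin{lemma}\label{lem:torus}
Let $A$ be a subset of the product of $j$ of the factors of $\Lambda$, with $|A|\le\ell^j$. Then $\nu(A)\ge\lambda_j(|A|)$. The inequality is strict if $A$ meets all the hyperplanes of some direction.
\end{lemma}
\begin{proof}
If $A$ misses a hyperplane in every direction, it can be regarded as a subset of $\Z^j$, and $\nu(A)=\lambda(A)$. This covers $j=1$. Suppose then that $j\ge2$ and that $A$ meets all $K$ hyperplanes of some direction.

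First let $d=2$, so that $\lambda_2(|A|)\le2\ell$. If none of these $K$ lines is full, then $\nu(A)\ge K>2\ell$. Otherwise every line of either direction meets $A$, and fewer than $\ell/2$ lines of each direction are full. Then $\nu(A)>2K_1-\ell>2\ell$.

Now let $K_1\ge4\ell$, and use induction on $j$ and $|A|$. Let $w$ be the number of full lines orthogonal to the $K$ slices; each slice has at least $w$ sites. Remove the $2\ell$ smallest slices, of sizes $c_1,\dots,c_{2\ell}$, and call the rest $A'$. At least $2\ell$ slices remain, so $c_i\le|A'|/(2\ell)<\ell^{j-1}$. By induction,
\[
\nu(A)\ge\nu(A')-w+\sum_i\lambda_{j-1}(c_i)\ge\lambda_j(|A'|)-w+\sum_i\lambda_{j-1}(c_i).
\]
Merge the $c_i$ in $\ell$ pairs. By Lemma \ref{lem:merge}(a), each merge lowers the sum by more than $w/\ell$. Each pair has total at most $|A'|/\ell$, so $\ell$ applications of Lemma \ref{lem:merge}(b) give
\[
\nu(A)>\lambda_j(|A'|)+\sum_{i=1}^{\ell}\lambda_{j-1}(c_{2i-1}+c_{2i})\ge\lambda_j(|A|).\qedhere
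\]
\end{proof}

Consequently,
\begin{equation}\label{eq:iso}
f(A)\ge g_d(|A|)\qquad\text{for }A\subset\Lambda,\ |A|\le\ell^d,
\end{equation}
and a set attaining equality is a copy of a minimizer of $\Z^d$.

\subsection{Communication height between stable configurations}
Only the hypothesis of Theorem \ref{thm:barrier} is used here. Put $N:=K_1\cdots K_{d-1}$ and $C:=\Gamma^s/2$. Step 1 below is an elementary estimate in the spirit of \cite{FKN}.

\begin{proposition}\label{prop:cut}
Let $d\ge1$ and $K_1\ge20$. Every path of subsets of $\Lambda$ from a set of density at most $2/5$ to a set of density at least $3/5$ contains a set with $\nu\ge C$.
\end{proposition}
\begin{proof}
The case $d=1$ is trivial. Let $d\ge2$, use induction, and suppose that $\nu<C<1.053\,N$ along the path. Since $|\Lambda|\ge400$, we may pass to a subpath on which all densities lie in $[0.3975,0.6025]$.

For a set $A$ on the path, let $u_i,w_i,\alpha_i$ be the fractions of empty, full and mixed lines in direction $i$. Each direction has at least $N$ lines, so $\sum_i\alpha_i<1.053$. The densities $x_1,\dots,x_{K_i}$ of $A$ in the hyperplanes orthogonal to direction $i$ lie in $[w_i,1-u_i]$, an interval of length $\alpha_i$.

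\textbf{Step 1.} We show that one direction dominates. Let $\sum_S\varphi_S$ be the orthogonal decomposition \cite{ES} of the indicator of $A$ under the uniform measure. Its variance is $v=\sum_{S\ne\varnothing}\|\varphi_S\|^2>0.2394$. The sum $\sum_{S\ni i}\|\varphi_S\|^2$ is the mean variance along lines of direction $i$, so it is at most $\alpha_i/4$. Also, $v_i:=\|\varphi_{\{i\}}\|^2$ is the variance of the $x_k$, so it is at most $\alpha_i^2/4$. Therefore
\begin{equation}\label{eq:ES}
4v\le\sum_i\alpha_i,\qquad 2v\le\sum_i\Big(\frac{\alpha_i}4+v_i\Big).
\end{equation}
The second inequality gives $8v\le1.053\,(1+\max_i\alpha_i)$. So some $i$ has $\alpha_i>0.81$, and $\sum_{j\ne i}\alpha_j<1/4$. One step changes each $\alpha_j$ by at most $1/20$, so $i$ is the same along the whole path. By \eqref{eq:ES} again,
\begin{equation}\label{eq:pol}
\frac1{K_i}\sum_kx_k(1-x_k)=v-v_i\le\frac{1.053}4-0.2394+\frac1{64}<0.04 .
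\end{equation}

\textbf{Step 2.} Let $x_k$ and $y_k$ be the densities in the $k$-th hyperplane at the start and at the end of the path. If $x_k>2/5$ or $y_k<3/5$, then
\[
y_k-x_k\le\tfrac52\big(x_k(1-x_k)+y_k(1-y_k)\big).
\]
The average of $y_k-x_k$ is at least $1/5$, so by \eqref{eq:pol} this cannot hold for all $k$. Hence the density in some hyperplane $k_0$ goes from at most $2/5$ to at least $3/5$. By induction, at some time this hyperplane contains at least $C-N$ mixed lines. Here we used that omitting $K_i$ instead of $K_d$ can only increase the constant.

\textbf{Step 3.} Consider that time, and write $u=u_i$, $w=w_i$, so that $u+w<0.19$. Each hyperplane orthogonal to direction $i$ has at least $N/K_i$ lines in each of its directions. By the first inequality in \eqref{eq:ES}, the $k$-th one contains at least $4x_k(1-x_k)N/K_i$ mixed lines. From $(x_k-w)(1-u-x_k)\ge0$ we get
\[
x_k(1-x_k)\ge ux_k+w(1-x_k)-uw .
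\]
The sums of $x_k$ and of $1-x_k$ over $k\ne k_0$ are both at least $0.34K_i$. So the hyperplanes other than $k_0$ contain at least
\[
N\big(1.36(u+w)-4uw\big)\ge N(u+w)(1.36-u-w)\ge N(u+w)
\]
mixed lines. There are at least $N(1-u-w)$ more in direction $i$. In total $\nu\ge C$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:barrier}]
We have $H(\sigma)-H(\mathbf r)\ge|\partial\{v:\sigma(v)=s\}|$. The lower bound thus follows from Proposition \ref{prop:cut}. For $d=2$ and $K_1\ge3$ it follows from the value $2K_1+2$ of the zero-field Ising barrier \cite{NZ}.

For the upper bound, let $\omega_k$ be the set of the first $k$ sites in the lexicographic order in which the first coordinate runs fastest. The $N$ lines in direction $d$ contain at most $2N$ edges of $\partial\omega_k$, and the other edges lie in a single hyperplane. By induction $|\partial\omega_k|\le\Gamma^s$. Flip the spins from $r$ to $s$ in this order.
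\end{proof}

\subsection{Estimates on the depth of the wells}
\begin{lemma}\label{lem:wells}
(a) Under the hypotheses of Theorem \ref{thm:fixed}, $\Phi(\eta,\mathbf s)<H(\eta)+\Gamma^s$ for all $\eta\notin\Xs$.

(b) If $q=2$ or $d=2$, then $\Phi(\eta,\{\one,\dots,\mathbf q\})<H(\eta)+\Gamma$ for all $\eta$.
\end{lemma}
\begin{proof}
(a) The configuration $\eta$ has a spin $1$ or an edge with unequal spins. Translate the sets $\omega_k$ so that $\omega_{N+1}$ contains this site or edge. Setting the spins on $\omega_k$ to $s$ raises the energy by at most $|\partial\omega_k|$, and by strictly less if $k>N$. For $k\le N$ we have $|\partial\omega_k|<\Gamma^s$.

(b) Let $d=2$. We find a path of height at most $H(\eta)+2$, which suffices because $\Gamma\ge4-h$. The internal energy of a row is $\sum_ie_i$, where $e_i$ is the contribution of its $i$-th site and of the edge to the right of that site. Take a row of minimal internal energy and copy it, site by site, onto the next row. By the triangle inequality, no step increases the number of vertical edges with unequal spins. The differences between the $e_i$ of the first row and those of the second have non-positive sum. We can therefore start at a site for which all cyclic partial sums are non-positive. Then the energy rises by at most $2$, due to the two ends of the copied interval, and it ends no higher than it started. Continue until all rows are equal, and then do the same with the columns.

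Let $q=2$ and $d\ge3$. We use the argument of Olivieri given in \cite{BM}. Let $n$ be the least positive integer with $g_d(n)\le0$. By \eqref{eq:box}, $S_d(n)\subset[2\ell]^d$. If $A=A(\eta)$ is neither empty nor $\Lambda$, take nested copies $Y_k$ of $S_d(k)$, $k\le n$, with $Y_1\subset A$ and $Y_2\not\subset A$. Then $0<|A\cap Y_k|<n$, so $f(A\cap Y_k)>0$. By \eqref{eq:sub}, $f(A\cup Y_k)<f(A)+g_d(k)$. This gives a path of height less than $H(\eta)+\Gamma$ to a lower energy. Iterate.
\end{proof}

\section{Minimal gates}\label{sec:gate}
\subsection{Critical droplets and dead ends}
We denote the boxes of a crowned $d$-tower by $Q_d,\dots,Q_2,Q_1$, where $Q_1$ is the top site. By \eqref{eq:face}, its energy is $\Gamma$. Let $Q_j^+$ be the quasi-cube obtained by covering a large face of $Q_j$. It has $a_j+1$ sides of length $\ell_j$, and $f_j(Q_j^+)<f_j(Q_j)$.

\begin{lemma}\label{lem:nbr}
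(a) A site $v$ outside a $d$-tower $T$ has at most $d-1$ neighbours in $T$, with equality only if $T\cup\{v\}$ is a crowned tower.

(b) In a crowned $d$-tower $D$, the top site is the only site with fewer than $d$ neighbours in $D$. The outside sites with at least $d$ neighbours in $D$ are the neighbours of the top site on the same face of $Q_2$, and they have exactly $d$.
\end{lemma}
\begin{proof}
An outside site has at most one neighbour in each box. If it is adjacent both to $Q_j$ and to a set lying on a face of $Q_j$, it lies on that face too. Applying this for $j=d,d-1,\dots$ gives the claims on outside sites. For $j\ge2$, a site of $Q_j$ has at least $j$ neighbours in $Q_j$ and one in each $Q_i$ with $i>j$.
\end{proof}

\begin{lemma}\label{lem:paths}
Let $D$ be a $d$-dimensional critical droplet. If its top site is removed, the resulting set is joined to $\varnothing$ by a path of height less than $\Gamma$. If an outside site with $d$ neighbours in $D$ is added, the resulting set is joined to $\Lambda$ by a path of height less than $\Gamma$.
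\end{lemma}
\begin{proof}
For the first claim, erase $Q_2,Q_3,\dots,Q_d$ in turn, each through copies of the standard sets. While $Q_k$ is being erased, the energy is $\Gamma-\Gamma_k+g_k(y)$ with $y<n_k$. This is less than $\Gamma$.

For the second claim, put $\Gamma_0:=0$. We first show that a box $B\subset\Z^j$ containing a copy of $Q_j^+$ (any non-empty interval if $j=1$) can be grown to any larger box $R$ by a path of height at most $f_j(B)+\Gamma_{j-1}$, and that $f_j(R)\le f_j(B)$. This is clear for $j=1$. For $j\ge2$ we add one layer at a time. Every face contains a copy of $F_j$, which we build through standard sets at a cost of at most $\Gamma_{j-1}$. We have $f_{j-1}(F_j)<0$, and $F_j$ contains a copy of $Q_{j-1}^+$ if $j\ge3$. By induction the layer can be completed at a cost below $\Gamma_{j-2}\le\Gamma_{j-1}$, and the completed layer has negative energy.

Now start from $D$ with the extra site, at energy $\Gamma-h$, and complete $Q_2$ to $Q_2^+$ by downhill steps. Suppose that we have reached $Q_d\cup\dots\cup Q_{k+1}\cup Q_k^+$. Its energy is less than $\Gamma-\Gamma_{k-1}$. If $k<d$, we grow $Q_k^+$ to cover the large face of $Q_{k+1}$. This stays below $\Gamma$ and produces $Q_{k+1}^+$. If $k=d$, we grow $Q_d^+$ to $\Lambda$, regarded as a box; the periodic identifications can only lower the energy.
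\end{proof}

\begin{lemma}[Dead ends]\label{lem:dead}
Let $(A_t)$ be a path that starts at a crowned $d$-tower which is not a critical droplet. If $|A_t|\ge n_d$ and $f(A_t)\le\Gamma$ for all $t$, then $f(A_t)>0$ for all $t$.
\end{lemma}
\begin{proof}
Choose $k$ such that the tower uses a small face of $Q_k$. Let $B\supset A_0$ be obtained by covering that face completely. Then $|B|=|Q_d|+\dots+|Q_k|+|F_k^-|\le\ell^d$, and the bounding box $R$ of $B$ has sides at most $\ell+1$.

\textbf{Step 1.} We claim that for every $E\subset\Lambda\setminus B$ with $|E|\le n_{k-1}$,
\begin{equation}\label{eq:rel}
f(B\cup E)-f(B)\ge g_{k-1}(|E|).
\end{equation}
Fix a direction, and delete from $E$ its slices in the hyperplanes of that direction that miss $R$. Let their sizes be $c_i$, and let $w$ be the number of full lines of $B\cup E$ orthogonal to them. By Lemma \ref{lem:torus}, $\nu$ drops by at least $\sum_i\lambda_{d-1}(c_i)-w$. This is at least $\lambda_{d-1}(\sum_ic_i)$. For $w=0$ the reason is subadditivity. If $w>0$, then $|E|>1$, so $d\ge3$, and there are at least $K_1-\ell-1>\ell$ slices, each with at least $w$ sites. Merging them one at a time gains more than $w$, by Lemma \ref{lem:merge}(a).

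After doing this in all directions, what remains of $E$ is contained in $R$. If $k=d$, nothing remains. Otherwise the remainder lies on the face of $Q_d$ that carries $B\setminus Q_d$. By \eqref{eq:face} we can repeat the deletion inside that hyperplane, now with $\lambda$ in place of $\nu$ and with no full lines, and so on down to dimension $k$. Thus $\nu(B\cup E)-\lambda(B)$ is at least a sum of terms $\lambda_j(c)$ with $j\ge k-1$, whose arguments add up to $|E|$. By Lemma \ref{lem:merge} this sum is at least $\lambda_{k-1}(|E|)$. Since $|\partial B|=2\lambda(B)$, we obtain \eqref{eq:rel}.

\textbf{Step 2.} As long as $|A_t\setminus B|\le n_{k-1}$, the relations \eqref{eq:sub}, \eqref{eq:iso} and \eqref{eq:rel} give
\begin{equation}\label{eq:split}
f(A_t)\ge g_d(|A_t\cap B|)+g_{k-1}(|A_t\setminus B|).
\end{equation}
Suppose that $|A_t\setminus B|=n_{k-1}$ at some time, and take the first such $t$. A site has just been added, so $|A_t|>n_d$. Hence $|A_t\cap B|=|Q_d|+\dots+|Q_k|+y$ with $1\le y\le|F_k^-|$. By \eqref{eq:rec} and Lemma \ref{lem:g},
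\[
f(A_t)\ge\big(\Gamma-\Gamma_{k-1}+g_{k-1}(y)\big)+\Gamma_{k-1}>\Gamma,
\]
a contradiction. So \eqref{eq:split} holds for all $t$. Its first term is positive and its second is non-negative, by Lemma \ref{lem:g}.
\end{proof}

\subsection{Minimal gates: proof of the main result}
\begin{proof}[Proof of Theorem \ref{thm:gate}]
By \eqref{eq:proj}, \eqref{eq:iso} and Lemma \ref{lem:g}, every $\sigma\in\mathcal N$ has $|A(\sigma)|>\ell^d$. So a path $(\sigma_t)$ from $\one$ to $\mathcal N$ passes through the volume $n_d$, and its height is at least $\Gamma$.

Suppose that its height equals $\Gamma$. Put $A_t:=A(\sigma_t)$, and let $t$ be the last time with $|A_t|=n_d-1$. We have $g_d(n_d-1)=\Gamma-2+h$, and perimeters are even. Hence $A_t$ attains equality in \eqref{eq:iso}, and it is a tower by Proposition \ref{prop:rigid}. The set $A_{t+1}$ has $n_d$ sites, so its energy is exactly $\Gamma$, and the added site has $d-1$ neighbours in $A_t$. By Lemma \ref{lem:nbr}(a), $A_{t+1}$ is a crowned tower. The path later reaches a set with $f\le0$, so by Lemma \ref{lem:dead} $A_{t+1}$ is a critical droplet. Equality holds in \eqref{eq:proj}, so $\sigma_{t+1}\in\mathcal W$. As $\mathcal T\subset\mathcal N$, every path from $\one$ to $\mathcal T$ of height $\Gamma$ meets $\mathcal W$.

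Conversely, for each $\eta\in\mathcal W$, Lemma \ref{lem:paths} gives a path from $\one$ to a stable state whose energy equals $\Gamma$ at $\eta$ and is smaller elsewhere. The path can be continued to any other stable state at negative energy. Indeed, by Theorem \ref{thm:barrier} this requires height $\Gamma^s-h|\Lambda|$, and $\Gamma^s<4N<h|\Lambda|$. Thus $\Phi(\one,\mathcal T)=\Gamma$, the set $\mathcal W$ is a gate, and every gate contains it.
\end{proof}

\section{Sharp estimates on the transition times}\label{sec:time}
Let $\mathfrak E(\varphi):=\frac12\sum_{\sigma,\eta}\mu_\beta(\sigma)P_\beta(\sigma,\eta)(\varphi(\sigma)-\varphi(\eta))^2$. For $\sigma\notin\mathcal A$, the capacity $\CAP(\sigma,\mathcal A)$ is the minimum of $\mathfrak E(\varphi)$ over functions with $\varphi(\sigma)=1$ and $\varphi=0$ on $\mathcal A$. It equals $\mu_\beta(\sigma)$ times the probability, starting from $\sigma$, of hitting $\mathcal A$ before returning to $\sigma$. We use the following standard facts \cite[Chapters 7, 8 and 16]{BH}.
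\begin{itemize}
\item[(P1)] $Z_\beta\,e^{\beta\Phi(\sigma,\mathcal A)}\,\CAP(\sigma,\mathcal A)$ is bounded away from $0$ and $\infty$.
\item[(P2)] $\PP_\eta(\tau_\sigma<\tau_{\mathcal A})\le\CAP(\eta,\sigma)/\CAP(\eta,\mathcal A)$ for $\eta\notin\mathcal A\cup\{\sigma\}$.
\item[(P3)] Starting from $\sigma$, the mean number of visits to $\eta$ before $\tau_{\mathcal A}$ is $\mu_\beta(\eta)\PP_\eta(\tau_\sigma<\tau_{\mathcal A})/\CAP(\sigma,\mathcal A)$. From any starting point it is at most $\mu_\beta(\eta)/\CAP(\eta,\mathcal A)$.
\end{itemize}

\subsection{Computation of the prefactor}
\begin{proof}[Proof of Theorem \ref{thm:time}]
\textbf{Step 1.} We estimate the capacity. Let $\eta\in\mathcal W$. By Lemma \ref{lem:nbr}(b), the neighbours of $\eta$ with energy at most $\Gamma$ are of two kinds. One is obtained by erasing the top site. The others, $N^+(\eta)\in\{1,2\}$ in number, are obtained by adding a site with the same spin next to it. By Lemma \ref{lem:paths}, the first is joined to $\one$ below $\Gamma$, and the others are joined to $\Xs$ below $\Gamma$.

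Let $\mathcal Y$ be the component of $\one$ in $\{H\le\Gamma\}\setminus\mathcal W$. It does not meet $\mathcal T$, by Theorem \ref{thm:gate}. Take the test function equal to $1$ on $\mathcal Y$, to $1/(1+N^+)$ on $\mathcal W$, and to $0$ elsewhere. Pairs involving a configuration above $\Gamma$ are negligible, so we obtain the upper bound in
\begin{equation}\label{eq:cap}
\CAP(\one,\mathcal T)=\frac{\mu_\beta(\one)e^{-\beta\Gamma}}{q|\Lambda|}\Big(\sum_{\eta\in\mathcal W}\frac{N^+(\eta)}{1+N^+(\eta)}+o(1)\Big).
\end{equation}
This upper bound forces the increments of the minimizing function to tend to $0$ on all pairs of neighbours below $\Gamma$. So that function tends to $1$ at the first neighbour of $\eta$, and to $0$ at the others. The lower bound follows from $(1-c)^2+N^+c^2\ge N^+/(1+N^+)$.

\textbf{Step 2.} We evaluate the sum. The bounding box of a $j$-dimensional critical droplet is a copy of $Q_j^+$. Given this box, the droplet is specified by one of the $2(a_j+1)$ boundary layers orthogonal to a long side, and by a $(j-1)$-dimensional critical droplet in that layer. The layer is a copy of $F_j$. Different choices give different sets: two distinct copies of $Q_j$ each have at least $|F_j^-|>n_{j-1}$ sites outside the other, so the droplet contains only one.

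The torus contains $\binom d{a_d+1}|\Lambda|$ copies of $Q_d^+$. For $j\ge3$ the box $F_j$ contains $P_j$ copies of $Q_{j-1}^+$, as one sees by choosing the $a_{j-1}+1$ long directions and then the position in each direction. The top site has two positions with $N^+=1$ and $\ell_2-2$ positions with $N^+=2$, of total weight $1+\frac23(\ell_2-2)=\frac13(2\ell_2-1)$. There are $q-1$ choices of spin. Hence the sum in \eqref{eq:cap} equals $(q-1)|\Lambda|\theta$.

\textbf{Step 3.} The number $G$ of visits to $\one$ before $\tau_{\mathcal T}$ is geometric, with mean $\mu_\beta(\one)/\CAP(\one,\mathcal T)=(\kappa+o(1))e^{\beta\Gamma}$. Both claims follow if $\E_\one[\tau_{\mathcal T}-G]=o(\E_\one[G])$. By (P3) it suffices to show that
\[
e^{-\beta H(\eta)}\,\PP_\eta(\tau_\one<\tau_{\mathcal T})\to0\qquad\text{for all }\eta\notin\mathcal T\cup\{\one\}.
\]
This is obvious if $H(\eta)>0$, which settles the case $\mathcal T=\mathcal N$. Let $\mathcal T=\Xs$ and $H(\eta)\le0$. Then $\Phi(\eta,\one)\ge\Gamma\ge H(\eta)+\Gamma$, so Lemma \ref{lem:wells}(b) gives $\Phi(\eta,\Xs)<H(\eta)+\Gamma$. By (P1) and (P2), the expression above is $O(e^{-\beta(H(\eta)+\Gamma-\Phi(\eta,\Xs))})$, which tends to $0$.
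\end{proof}

\subsection{Fixed stable state and spectral gap}
\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Consider the trace of the chain on $\Xs$, that is, the sequence of its visits to $\Xs$. By symmetry it moves from a stable state to each other one with the same probability $p_\beta$, and
\[
(q-2)\,\mu_\beta(\mathbf r)\,p_\beta=\CAP(\mathbf r,\Xs\setminus\{\mathbf r\}).
\]
By Kirchhoff's spanning tree formula, $p_\beta$ is a ratio of finite sums of terms $ce^{-\beta\gamma}$ with $c>0$. It is therefore asymptotic to one such term. By (P1) and Theorem \ref{thm:barrier}, the exponent is $\Gamma^s$. This defines $\kappa^s$ through $p_\beta T_\beta\to1$. By (P1) and Lemma \ref{lem:wells}(a),
\begin{equation}\label{eq:small}
\mu_\beta(\eta)/\CAP(\eta,\mathbf s)=o(T_\beta)\qquad\text{for all }\eta\notin\Xs.
\end{equation}

(a) By (P3) and \eqref{eq:small}, the mean time spent outside $\Xs$ before $\tau_{\mathbf s}$ is $o(T_\beta)$. The first stable state visited is uniformly distributed. If it is not $\mathbf s$, the number of steps of the trace needed to reach $\mathbf s$ is geometric with parameter $p_\beta$.

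(b) Let $\varphi$ be any function and $\bar\varphi$ its average on $\Xs$. Put $v:=\sum_{\mathbf r\in\Xs}\mu_\beta(\mathbf r)(\varphi(\mathbf r)-\bar\varphi)^2$. The Dirichlet form of the trace is the minimum of $\mathfrak E$ over extensions from $\Xs$. Hence $\mathfrak E(\varphi)\ge(q-1)p_\beta v$, with equality if $\varphi$ is harmonic outside $\Xs$. As $\mathrm{Var}(\varphi)\ge v$, we get $\rho_\beta\le(q-1)p_\beta$. For $\eta\notin\Xs$,
\[
\mu_\beta(\eta)(\varphi(\eta)-\bar\varphi)^2\le\frac{2\mu_\beta(\eta)\,\mathfrak E(\varphi)}{\CAP(\eta,\mathbf s)}+\frac{2\mu_\beta(\eta)}{\mu_\beta(\mathbf s)}\,v=o(T_\beta)\,\mathfrak E(\varphi),
\]
uniformly in $\varphi$. So $\mathrm{Var}(\varphi)\le(1+o(1))\,\mathfrak E(\varphi)/((q-1)p_\beta)$, which is the matching bound.
\end{proof}

\subsection{Deep wells in dimension at least three}
We say that a set $\mathcal Z\subset\mathcal X\setminus\Xs$ is \emph{$D$-protected} if the following holds. Whenever some $\sigma\in\mathcal Z$ is joined to $\Xs$ by a path of height $y$, there is a path in $\mathcal Z$ from $\sigma$, of height at most $y$, that ends at energy at most $y-D$. The cheap steps in the next proof play the role of the typical jumps of \cite{NZB}.

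\begin{lemma}\label{lem:protect}
Let $\mathcal Z$ be $D$-protected and $\sigma\in\mathcal Z$. There is $\xi\in\mathcal Z$ such that

(i) $\liminf_{\beta\to\infty}\PP_\sigma(\tau_\xi<\tau_{\Xs})>0$;

(ii) $\Phi(\xi,\Xs)\ge H(\xi)+D$;

(iii) no path in $\mathcal Z$ of height at most $H(\xi)+D$ leads from $\xi$ to a lower energy.
\end{lemma}
\begin{proof}
Put $u:=\Phi(\cdot,\Xs)$. Call a step $\eta\to\eta'$ between distinct states of $\mathcal Z$ \emph{cheap} if $H(\eta')\le u(\eta)$. Such a step satisfies $u(\eta')\le u(\eta)$. Decomposing at the returns to $\eta$ and using (P1), we see that
\[
\PP_\eta(\tau_{\eta'}<\tau_{\Xs})\ge\frac{\mu_\beta(\eta)P_\beta(\eta,\eta')}{\mu_\beta(\eta)P_\beta(\eta,\eta')+\CAP(\eta,\Xs)}
\]
is bounded away from $0$. So (i) holds for every state reachable from $\sigma$ by cheap steps. Among these states, choose $\xi$ to minimize first $u$ and then $H$.

Consider a path in $\mathcal Z$ from $\xi$ of height at most $u(\xi)$. By induction along the path and the minimality of $u(\xi)$, all its steps are cheap and $u$ is constant on it. Hence its energy never falls below $H(\xi)$. Applying the protection property to an optimal path from $\xi$ gives (ii), and (iii) follows.
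\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trap}]
Let $L:=\lceil2d/h\rceil$ and $b:=\lfloor K_1/4\rfloor$, and take $K_1$ so large that $b>\max\{2L,n_{d-1}\}$. Let $U_2$ and $U_3$ be slabs orthogonal to direction $d$, each of thickness $b$, separated on both sides by at least $b$ layers. Put $U:=U_2\cup U_3$. Let $Y$ be the union of two cubes of side $2L$, one in each slab. For $Y\subset X\subset U$, let $\sigma_X$ have spin $2$ on $X\cap U_2$, spin $3$ on $X\cap U_3$, and spin $1$ elsewhere. Then $H(\sigma_X)=f(X)$.

\textbf{Step 1.} The chain can flip the sites of $Y$ one after the other, each at a cost of at most $2d$. So it reaches $\sigma_Y$ from $\one$ before $\tau_{\Xs}$ with probability at least $ce^{-\beta C_0}$. Here $C_0:=4d(2L)^d$ does not depend on $\Lambda$, and $c>0$ does not depend on $\beta$.

\textbf{Step 2.} The set $\mathcal Z_1:=\{\sigma_X:Y\subset X\subset U\}$ is $\Gamma_{d-1}$-protected. Indeed, let $(\sigma_t)$ be a path from $\mathcal Z_1$ to $\Xs$. Put $A_t:=A(\sigma_t)$ and $X_t:=(A_t\cup Y)\cap U$, and stop when $|A_t\setminus U|$ first equals $n_{d-1}$. By \eqref{eq:box}, $Y$ has the least energy among its subsets, so $f(A_t\cup Y)\le f(A_t)$ by \eqref{eq:sub}. The set $A_t\setminus U$ is too small to bridge a gap between the slabs or to wrap around the torus. Counting the boundary edges inside its slices orthogonal to direction $d$ therefore gives $f(A_t\cup U)-f(U)\ge g_{d-1}(|A_t\setminus U|)$. By \eqref{eq:sub} again,
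\[
f(X_t)\le H(\sigma_t)-g_{d-1}(|A_t\setminus U|).
\]
The subtracted term is non-negative throughout, and equals $\Gamma_{d-1}$ at the end.

\textbf{Step 3.} Apply Lemma \ref{lem:protect} to $\mathcal Z_1$ and $\sigma_Y$, and let $\sigma_X$ be the resulting state. We claim that $X=U$. Suppose, say, that $U_2\not\subset X$, and regard $U_2$ as a box. Take a maximal box $B\subset X\cap U_2$ containing the cube $Y\cap U_2$. Some layer of $U_2$ on a face of $B$ contains a site $v\notin X$.

Let $n$ be the least integer with $g_{d-1}(n)<0$; then $S_{d-1}(n)\subset[L]^{d-1}$. The layer has sides at least $2L$, so it contains nested copies $W_k$ of $S_{d-1}(k)$, $k\le n$, with $W_1=\{v\}$. Each site of $W_k$ has a neighbour in $B$, so adding $W_k$ to $X$ does not increase the number of boundary edges orthogonal to the layer. By \eqref{eq:sub} in the hyperplane of the layer,
\[
f(X\cup W_k)-f(X)\le g_{d-1}(k)-f_{d-1}(X\cap W_k)\le g_{d-1}(k),
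\]
where we used $|X\cap W_k|<n$. The right side is at most $\Gamma_{d-1}$, and it is negative for $k=n$. This contradicts Lemma \ref{lem:protect}(iii).

\textbf{Step 4.} Let $\mathcal Z_2$ be the set of all configurations with spin $2$ on $U_2$ and spin $3$ on $U_3$. We show that it is $D$-protected with $D:=4\sqrt{b-1}$. Along a path from $\mathcal Z_2$ to $\Xs$, let $E_t$ be the set of sites of $U$ with the wrong spin, and stop when $|E_t|$ first equals $b-1$. Correct the spins on $E_t$, which produces a path in $\mathcal Z_2$.

The correction does not increase the field term. Every line in direction $d$ still has a correct site in each slab. By the triangle inequality, the number of edges with unequal spins on such a line does not increase. In the other directions this number decreases by at least the total perimeter of the slices of $E_t$ orthogonal to direction $d$. That total is at least
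\[
2\lambda_{d-1}(|E_t|)\ge2\lambda_2(|E_t|)\ge4\sqrt{|E_t|},
\]
because $d\ge3$. This proves the protection property.

Apply Lemma \ref{lem:protect} to $\mathcal Z_2$ and $\sigma_U$, and let $\xi$ be the resulting state. By (P1) and (P3), $\E_\xi[\tau_{\Xs}]\ge c'e^{\beta D}$. Combining the four steps with the strong Markov property,
\[
\liminf_{\beta\to\infty}\frac1\beta\log\E_\one[\tau_{\Xs}]\ge D-C_0\ge2\sqrt{K_1-8}-C_0 .
\]
For large $K_1$ this exceeds $\sqrt{K_1}$, which in turn exceeds $\Gamma$. Finally, $V_\one=\Gamma$ by Theorem \ref{thm:gate}. If $\one$ belonged to $\mathcal X^m$, we would have $\Phi(\xi,\Xs)\le H(\xi)+\Gamma$, contrary to $D>\Gamma$.
\end{proof}

\end{document}
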